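\documentclass[3p,letterpaper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\N{{\mathbb{N}}}
\def\HH{{\mathbb{H}}}
\def\cK{{\mathcal{K}}}
\def\cA{{\mathcal{A}}}
\def\d{{\rm d}}
\newcommand{\wn}[1]{\left\|{#1}\right\|_{L_{p,-\alpha}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{frontmatter}

\title{The Approximation Order of Smooth Splines on Periodic Hyperplane Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Strang-Fix theory gives the approximation order of a shift-invariant space once a suitable kernel is known to lie in it. For smooth multivariate splines of prescribed total degree, finding that kernel is the main difficulty. We treat this problem in every dimension $d$ for the meshes cut out by periodic families of hyperplanes, which include all box-spline meshes with integer directions. Each such mesh has an integer defect $\delta$ that depends only on its normals. For $k\geq(2d-1)(r+1)$, we show that the $C^r$ splines of degree $k$ contain a compactly supported kernel satisfying the Strang-Fix conditions of order $k+1-\delta(r+1)$. They therefore approximate non-decaying signals with this order in weighted-$L_p$ norms. The order is exact for generic offsets of the hyperplanes, and for all offsets when $\delta\leq1$. In particular, the optimal order $k+1$ is attained if and only if the normals cannot be covered by two proper subspaces. The threshold $(2d-1)(r+1)$ is best possible for every $d\geq2$ and every $r$. It is linear in the dimension, while the known $C^r$ simplicial finite elements have degree $2^dr+1$.
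\end{abstract}

\begin{keyword}
approximation order\sep Strang-Fix conditions\sep shift-invariant spaces\sep multivariate splines\sep box-spline meshes\sep weighted $L_p$ spaces
\end{keyword}

\end{frontmatter}

\section{Introduction}
A standard way of discretizing a signal $f:\R^d\to\C$ is to replace it with a combination of shifted copies of a kernel $\varphi$ on a grid of step $h$,
\begin{align*}
\tilde f(x)=\sum_{n\in\Z^d}c[n]\,\varphi\left(\frac xh-n\right).
\end{align*}
Strang and Fix~\cite{SF} identified the conditions on $\varphi$ that make the error decay like $h^L$. Their theorem has been carried over to globally supported kernels~\cite{JL} and, by Nguyen and Unser~\cite{NU}, to signals of polynomial growth (see also~\cite{KS}). In the latter setting, the estimate reads
\begin{align}\label{eq:SF}
\wn{f-\tilde f}\leq C\cdot h^L\cdot\wn{f^{(L)}},
\end{align}
where $\alpha\geq0$ is the order of growth and $f^{(L)}$ collects the derivatives of order $L$.

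These results start from a kernel. In spline and finite-element approximation, one starts from a space: the space $S^r_k(\Delta)$ of $C^r$ functions that are polynomials of total degree at most $k$ on the cells of a mesh $\Delta$. The basic question is then which order $L$ this space provides, and for which degrees it provides the optimal order $k+1$; see~\cite{dB} for a survey. De Boor and DeVore~\cite{dBD} found that smoothness can lower the order in two variables. De Boor and H\"ollig~\cite{dBH1} showed that the order cannot be read off from the polynomials that the space contains locally. On planar triangulations, the order is $k+1$ when $k\geq3r+2$~\cite{dBH2}, and this fails for smaller $k$ on the three-direction mesh when $r\geq1$~\cite{dBJ}; see also~\cite{Jia}.

Much less is known in arbitrary dimension. Box splines give lower bounds that generally fall short of $k+1$~\cite{BHR}. The theory of de Boor, DeVore and Ron~\cite{BDR} reduces the $L_2$ order to that of a single generator, but it does not evaluate the order, and a generator with nonzero integral need not exist~\cite{HR}. On triangulations, the finite elements of Hu, Lin and Wu~\cite{HLW} give the optimal order for $k\geq2^dr+1$. That degree is necessary for elements based on superspline spaces over general triangulations~\cite{HLWY}, although it can be reduced by splitting the simplices~\cite{LSW}. To our knowledge, no optimal-order result with a degree subexponential in $d$ has been published, even for the regular meshes of box-spline theory.

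In this paper, we consider all meshes formed by a $\Z^d$-periodic family of hyperplanes. If $a_e$, $e\in E$, are the normals, the relevant invariant is the \emph{defect}
\begin{align}\label{eq:defect}
\delta:=d-\min_{z\in\R^d\setminus\{0\}}\dim\spn\{a_e:\langle a_e,z\rangle\neq0\}.
\end{align}
It equals $d-1$ for the Cartesian grid and $0$ for the Freudenthal triangulation. In the first half of the paper, we prove that $S^r_k(\Delta)$ contains a compactly supported kernel for which~\eqref{eq:SF} holds with
\begin{align}\label{eq:main}
L=k+1-\delta\,(r+1),\qquad\text{whenever}\qquad k\geq(2d-1)(r+1).
\end{align}
The threshold does not depend on the number of directions or on the positions of the hyperplanes. In dimension six, for instance, $C^2$ splines of degree $33$ have optimal order on every mesh of defect zero, whereas $2^dr+1=129$.

In the second half, we show that both formulas in~\eqref{eq:main} are sharp. The order is exactly $L$ if the mesh is \emph{simple}, which is the case for generic offsets, or if $\delta\leq1$. No mesh with $\delta\geq1$ has optimal order in any degree. Moreover, for each $d\geq2$ there are meshes of defect zero on which the optimal order fails at $k=(2d-1)(r+1)-1$, for every $r$. Thus $(2d-1)(r+1)$ is to hyperplane meshes in $\R^d$ what $3r+2$ is to planar triangulations. Individual meshes may reach the optimal order earlier, and we do not determine the order below the threshold. For non-simple meshes with $\delta\geq2$, we only place it between $L$ and $k-r$.

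Our kernel is assembled from products of univariate B-splines, in the spirit of blending methods~\cite{Gor}. The difficulty is to split every polynomial into such products in a way that commutes with shifts. We express the obstruction as a cohomology class of $\Z^d$ and show that it vanishes by means of the linear resolution of a matroid ideal~\cite{ER,HT}. Homological methods entered spline theory with the dimension counts of Billera~\cite{Bil} and of Schenck and Stillman~\cite{SS}; the complexes used here are different. For the lower bounds, we follow the idea of~\cite{dBD,dBH1,dBJ} of testing the error against a functional that annihilates the splines. The functional needed at the threshold is built from multivariate residues.

Section~\ref{sec:prelim} fixes the setting. The error bound is proved in Section~\ref{sec:upper} and its sharpness in Section~\ref{sec:lower}. The lemmas are proved in Section~\ref{sec:proofs}.

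\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $\Pi_k$ for the complex polynomials on $\R^d$ of total degree at most $k$, $D_z$ for the derivative along $z$, and $\tau_nf:=f(\cdot-n)$. We put $f^{(L)}:=\sum_{|\gamma|=L}|\partial^\gamma f|$. The smoothness $r\geq0$ is an integer, and
\begin{align*}
\mu:=r+1.
\end{align*}
The constants $C$ never depend on $h$.

\subsection{Weighted Normed Spaces}
For $1\leq p\leq\infty$ and $\alpha\geq0$, the space $L_{p,-\alpha}$ carries the norm $\wn{f}:=\|(1+|\cdot|^2)^{-\alpha/2}f\|_{L_p(\R^d)}$. The space $H^L_{p,-\alpha}$ consists of the functions whose derivatives of order at most $L$ belong to $L_{p,-\alpha}$. The choice $\alpha=0$ gives the usual Lebesgue and Sobolev spaces.

\subsection{Shift-Invariant Spline Spaces on Hyperplane Meshes}
Let $E$ be a finite set of \emph{directions}. For $e\in E$, let $a_e\in\Z^d$ be a primitive vector, and let $\Xi_e\subset\R$ be a nonempty locally finite set of knots with $\Xi_e+1=\Xi_e$. We assume that the normals $a_e$ are pairwise non-parallel and span $\R^d$, and we put $t_e(x):=\langle a_e,x\rangle$. The hyperplanes $\{t_e=c\}$, $c\in\Xi_e$, cut $\R^d$ into bounded convex cells, finitely many up to integer shifts. We call this partition a \emph{hyperplane mesh} $\Delta$. A set $D\subset E$ is said to \emph{span}, or to be a \emph{basis}, if its normals have that property.

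The mesh is \emph{simple} if the hyperplanes through any given point have linearly independent normals. Translating the sets $\Xi_e$ by generic amounts makes any mesh simple, since only countably many linear relations among the knots have to be avoided.

With $\delta$ as in~\eqref{eq:defect}, put $\rho:=d-\delta\geq1$. Then
\begin{align}\label{eq:rho}
\{e\in E:a_e\notin X\}\ \text{ spans, for every subspace }X\subset\R^d\text{ with }\dim X<\rho.
\end{align}
Indeed, if these normals were all orthogonal to some $z\neq0$, then $X$ would contain every $a_e$ with $\langle a_e,z\rangle\neq0$. Likewise, $\delta=0$ if and only if the normals cannot be covered by two proper subspaces.

The space $S^r_k(\Delta)$ consists of the functions in $C^r(\R^d)$ that agree on each cell with an element of $\Pi_k$. Two pieces that meet along a facet in $\{t_e=c\}$ differ by a multiple of $(t_e-c)^\mu$. We put $S_h:=\{s(\cdot/h):s\in S^r_k(\Delta)\}$ and
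\begin{align*}
{\rm dist}_{p,\alpha}(f,S_h):=\inf_{s\in S_h}\wn{f-s}.
\end{align*}
The space has \emph{order at least} $L$ if this distance is $O(h^L)$ for all $p$, $\alpha$ and all $f\in H^L_{p,-\alpha}$. It has \emph{order at most} $L$ if there is $f\in C_{\rm c}^\infty(\R^d)$ such that $\liminf_{h\to0}h^{-L}{\rm dist}_{p,\alpha}(f,S_h)>0$ for all $p$, $\alpha$. The order is always at most $k+1$, as one sees by scaling from a function equal to $x_1^{k+1}$ on a ball.

\subsection{Strang-Fix Conditions}
A continuous, compactly supported function $\varphi$ is a \emph{quasi-interpolant of order} $L$ if
\begin{align}\label{eq:quasi}
\sum_{n\in\Z^d}P(n)\,\varphi(\cdot-n)=P,\qquad\forall P\in\Pi_{L-1}.
\end{align}
By Poisson's formula, such a kernel satisfies the Strang-Fix conditions: $\hat\varphi(0)=1$, and $\hat\varphi$ vanishes to order $L$ on $2\pi\Z^d\setminus\{0\}$. The next lemma is a standard variant of the estimates in~\cite{NU}. We include its proof because we make no stability assumption on $\varphi$.

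\begin{lem}\label{lem:weighted}
Let $\varphi$ be a quasi-interpolant of order $L$. There are linear operators $Q_h$, whose values are series in the functions $\varphi(\cdot/h-n)$, such that
\begin{align}\label{eq:bound}
\wn{f-Q_hf}\leq C_{\varphi,L,\alpha}\cdot h^L\cdot\wn{f^{(L)}}
\end{align}
for all $1\leq p\leq\infty$, $\alpha\geq0$, $f\in H^L_{p,-\alpha}$ and $h\in(0,1)$.
\end{lem}

\section{Approximation Error Bound}\label{sec:upper}
This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Let $\Delta$ be a hyperplane mesh in $\R^d$ with defect $\delta$, and let $k\geq(2d-1)(r+1)$. Then $S^r_k(\Delta)$ contains a compactly supported quasi-interpolant of order $L=k+1-\delta(r+1)$. Consequently,~\eqref{eq:bound} holds with $Q_hf\in S_h$.
\end{thm}

The same conclusion follows for every mesh that refines $\Delta$. Throughout the section, we put
\begin{align}\label{eq:ell}
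\ell:=L-1=k-\delta\mu\geq(d+\rho-1)\mu,\qquad\Pi:=\Pi_\ell.
\end{align}
Univariate $C^r$ splines of degree at least $\mu$ have a B-spline basis. A product of univariate splines therefore splits into compactly supported pieces as soon as its factors of degree at least $\mu$ involve a spanning set of directions. We shall write the polynomials in terms of such products in two steps, Propositions~\ref{prop:lift} and~\ref{prop:raise}. We first set up the tool that keeps track of shifts. The homological facts used without proof can be found in~\cite{Wei}.

Let $M$ be a bounded chain complex of vector spaces on which $\Z^d$ acts by chain maps $\tau_n$. Maps that commute with the action are called \emph{equivariant}. The group acts on $\Hom(\Pi,M_i)$ by conjugation; we denote its standard generators by $\tau_1,\dots,\tau_d$. Form the total complex of the spaces
\begin{align*}
\Hom(\Pi,M_i)\otimes\Lambda^j\C^d,\qquad\text{placed in degree }i-j,
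\end{align*}
with the differential of $M$ and the differential $\sum_{b=1}^d(\tau_b-1)\,\epsilon_b\wedge$, where $(\epsilon_b)$ is the standard basis. Let $\HH(M)$ be its homology in degree zero. This hypercohomology group has the following standard properties.
\begin{itemize}
\item[(a)] If $M$ is a single space in degree zero, $\HH(M)$ is the space of equivariant maps $\Pi\to M$.
\item[(b)] An equivariant quasi-isomorphism induces an isomorphism on $\HH$, and equivariantly homotopic maps induce the same map.
\item[(c)] An exact sequence $0\to M'\to M\to M''\to0$ makes $\HH(M')\to\HH(M)\to\HH(M'')$ exact.
\end{itemize}
We call a space \emph{coinduced} if it is the direct product $\prod_{n\in\Z^d}\tau_nM^\circ$ of the translates of a subspace $M^\circ$. We call a complex \emph{polynomial} if it is finite-dimensional, is graded by \emph{levels} $0,1,2,\dots$ that the differential preserves, and $\tau_b=\exp(-\xi_b)$ for commuting chain maps $\xi_b$ that lower the level by one. For example, $\Pi$ is polynomial, with the homogeneous degree as level and $\xi_b=\partial/\partial x_b$.

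\begin{lem}\label{lem:H}
\emph{(i)} If all terms of $M$ are coinduced, every class in $\HH(M)$ is represented by an equivariant map $\Pi\to M_0$.

\emph{(ii)} Let $N\to\Pi$ and $N\to M$ be equivariant, level-preserving chain maps of polynomial complexes. Suppose that the first is a quasi-isomorphism and that $H_j(M)=0$ for all $j<d$. Then the class in $\HH(N)$ that corresponds to the identity of $\Pi$ has zero image in $\HH(M)$.
\end{lem}

Next, we give each direction its own variables. Let
\begin{align*}
R:=\C[y_e,w_e:e\in E]=\bigoplus_{\nu\in\N^E}R_\nu,
\end{align*}
where $R_\nu$ consists of the polynomials that are homogeneous of degree $\nu_e$ in $(y_e,w_e)$ for each $e$. The shift $\tau_n$ acts by $y_e\mapsto y_e-t_e(n)w_e$ and $w_e\mapsto w_e$, so it preserves each $R_\nu$. The level of a monomial is its degree in $y$. The substitution
\begin{align*}
\pi:\ y_e\mapsto t_e(x),\quad w_e\mapsto1
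\end{align*}
is equivariant. Let $W$ be the space of linear forms in $R$ that are annihilated by $\pi$. It is shift-invariant and graded by levels.

For a graded $R$-module $M$, let $\cK(M)$ be the Koszul complex with terms $M\otimes\Lambda^iW$. For a bounded complex of modules, $\cK$ denotes the associated total complex. We write $\cK(M)_j$ for the part of total polynomial degree $j$, where the elements of $W$ have degree one. The functor $\cK$ is exact and preserves quasi-isomorphisms. Since independent linear forms are a regular sequence, $\pi$ gives a quasi-isomorphism $\cK(R)_j\to\Pi_j$. Let
\begin{align*}
\iota\in\HH\left(\cK(R)_\ell\right)
\end{align*}
be the class that corresponds to the identity of $\Pi$.

We call $e$ \emph{active} for $\nu$ if $\nu_e\geq\mu$, and we let $X_\nu$ be the span of the active normals. For $1\leq m\leq d$ and $D\subset E$, define the shift-invariant ideals
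\begin{align*}
I_m:=\bigoplus_{\dim X_\nu\geq m}R_\nu,\qquad J_D:=\bigoplus_{\text{some }e\in D\text{ is active for }\nu}R_\nu.
\end{align*}
Our goal is to move $\iota$ into $I_d$. The first step reaches $I_\rho$ with no loss of degree.

\begin{prop}\label{prop:lift}
The class $\iota$ lies in the image of $\HH(\cK(I_\rho)_\ell)$.
\end{prop}

\begin{proof}
We use the following estimate, proved in Section~\ref{sec:proofs}.

\begin{lem}\label{lem:koszul}
If $D\subset E$ spans, then $H_i(\cK(R/J_D)_j)=0$ for $j>|D|\,r+i$.
\end{lem}

By (c), it suffices to show that $\iota$ has zero image in $\HH(\cK(R/I_\rho)_\ell)$. We shall factor the map $R\to R/I_\rho$, up to a quasi-isomorphism, through a complex made of modules $R/J_D$ with $D$ spanning and $|D|\leq d+\rho-1$.

A \emph{labelled complex} is a finite-dimensional chain complex $F=(F_s)_{s\geq0}$ with an augmentation $F_0\to\C$ and with a basis whose elements are labelled by subsets of $E$. We require that the boundary of a basis element with label $A$ involve only labels contained in $A$. For any $A\subset E$, the basis elements with labels contained in $A$ then span a subcomplex $F(A)$. Put
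\begin{align*}
Y(F):=\bigoplus_{\nu}R_\nu\otimes F(A_\nu)^*,\qquad A_\nu:=\{e\in E:\nu_e<\mu\},
\end{align*}
with the dual of $F_s$ placed in degree $-s$. Multiplication by a variable can only shrink $A_\nu$, and it acts on the second factor by restriction. Hence $Y(F)$ is a complex of $R$-modules. Its term in degree $-s$ is the direct sum of the modules $R/J_A$, where $A$ runs over the labels of the basis of $F_s$. The group acts on the first factor, and the augmentation gives an equivariant chain map $R\to Y(F)$. We need two labelled complexes.

The first, $G$, is the simplicial chain complex of the poset of subspaces that are spanned by normals and have dimension less than $\rho$, the zero subspace included. We label the chain $X_0\subsetneq\dots\subsetneq X_s$ by $\{e:a_e\notin X_0\}$. All labels span, by~\eqref{eq:rho}, and $G_s=0$ for $s\geq\rho$. The subcomplex $G(A_\nu)$ consists of the chains with $X_0\supset X_\nu$. It is zero if $\dim X_\nu\geq\rho$. Otherwise it is a cone with apex $X_\nu$, and hence a resolution of $\C$. Therefore $R\to Y(G)$ induces a quasi-isomorphism
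\begin{align}\label{eq:qis}
R/I_\rho\longrightarrow Y(G).
\end{align}

The second comes from the ideal of $\C[z_e:e\in E]$ generated by the monomials $\prod_{e\in T}z_e$, where $T$ runs over the bases. We use the known fact that the ideal generated by the bases of a matroid has a linear minimal free resolution~\cite{ER,HT}. That is, the $s$th term of its minimal multigraded resolution is generated in squarefree multidegrees $D\subset E$ with $|D|=d+s$. Each such $D$ is a union of bases, so it spans. Setting all $z_e=1$ and labelling the generators by their multidegrees gives a labelled complex $F$. The subcomplex $F(A)$ is the component of multidegree $A$ of the resolution. It is thus a resolution of $\C$ whenever $A$ spans. Let $F'$ be the subcomplex of $F$ formed by the terms with $s\leq\rho-1$.

We now define a chain map $\phi:G\to F'$ that respects the augmentations and sends each basis element $c$ with label $A$ into $F(A)$. If $c\in G_0$, let $\phi(c)$ be an element of $F_0(A)$ of augmentation one. If $c\in G_s$ with $s\geq1$, then by induction $\phi(\partial c)$ is a cycle of the augmented complex $F(A)$. This complex is exact because $A$ spans, so we can choose $\phi(c)\in F_s(A)$ with that boundary. The transpose of $\phi$ factors the map $R\to Y(G)$ equivariantly as
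\begin{align}\label{eq:factor}
R\longrightarrow Y(F')\longrightarrow Y(G).
\end{align}

The complex $M:=\cK(Y(F'))_\ell$ is polynomial. Filtering it by $s$, we see that $H_j(M)$ is built from subquotients of the groups
\begin{align*}
H_{j+s}\left(\cK(R/J_D)_\ell\right),\qquad D\text{ spanning},\quad|D|=d+s,\quad0\leq s\leq\rho-1.
\end{align*}
For $j\leq d-1$, the bound~\eqref{eq:ell} gives
\begin{align*}
|D|\,r+j+s\leq(d+s)\mu-1<(d+\rho-1)\mu\leq\ell.
\end{align*}
By Lemma~\ref{lem:koszul}, $H_j(M)=0$ for all $j<d$. By Lemma~\ref{lem:H}(ii), $\iota$ has zero image in $\HH(M)$. In view of~\eqref{eq:factor} and~\eqref{eq:qis}, its image in $\HH(\cK(R/I_\rho)_\ell)$ is zero as well.
\end{proof}

The second step gains one direction at a time, at the price of $\mu$ degrees each. Fix $e_0\in E$ and put $w:=w_{e_0}$.

\begin{prop}\label{prop:raise}
Let $1\leq m<d$ and $j\geq0$. Multiplication by $w^\mu$ maps $\HH(\cK(I_m)_j)$ into the image of $\HH(\cK(I_{m+1})_{j+\mu})\to\HH(\cK(I_m)_{j+\mu})$.
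\end{prop}

\begin{proof}
By (c), it is enough to show that $w^\mu$ induces the zero map from $\HH(\cK(I_m/I_{m+1})_j)$ to $\HH(\cK(I_m/I_{m+1})_{j+\mu})$. The quotient $I_m/I_{m+1}$ is a finite direct sum of shift-invariant $R$-modules
\begin{align*}
N_X:=\bigoplus_{X_\nu=X}R_\nu,\qquad\dim X=m.
\end{align*}
Given $X$, choose $e$ with $a_e\notin X$. Multiplication by $w_e^\mu$ makes $e$ active, so it annihilates $N_X$. The form $w-w_e$ lies in $W$ and is fixed by the shifts. Exterior multiplication by this form is therefore an equivariant homotopy between the actions of $w$ and $w_e$ on $\cK(N_X)$. Thus $w^\mu$ is equivariantly homotopic to $w_e^\mu=0$, and (b) applies.
\end{proof}

It remains to pass from polynomials to splines.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:lift} once and Proposition~\ref{prop:raise} $\delta$ times. Since $\pi(w)=1$ and $\ell+\delta\mu=k$, we obtain a class
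\begin{align*}
\iota'\in\HH\left(\cK(I_d)_k\right)
\end{align*}
whose image under $\pi$ is the inclusion $\Pi\to\Pi_k$.

For $\nu\in\N^E$, let $\cA_\nu$ be the tensor-product spline space of the functions on $\R^E$ that, in each variable $y_e$, are $C^r$ splines of degree at most $\nu_e$ with knots $\Xi_e$. Setting all $w_e=1$ embeds $R_\nu$ in $\cA_\nu$. Put
\begin{align*}
\cA:=\bigoplus_{X_\nu=\R^d}\cA_\nu.
\end{align*}
Let $y_e$ act by multiplication and $w_e$ by inclusion, each raising $\nu_e$ by one. Let $\tau_n$ act by translation by $(t_e(n))_{e\in E}$. Then $\cA$ is an $R$-module with a compatible action of $\Z^d$, and it contains $I_d$. The substitution $y_e=t_e(x)$ extends $\pi$ to a map $\cA_\nu\to S^r_{|\nu|}(\Delta)$, which annihilates $W\cA$. It thus gives an equivariant chain map $\cK(\cA)_k\to S^r_k(\Delta)$.

Each summand $\cA_\nu$ of $\cA$ is coinduced. To see this, choose a basis $T$ of active directions. For $e\in T$, the univariate spline space has the basis of B-splines of degree $\nu_e$ with knots of multiplicity $\nu_e-r\geq1$. Every element of $\cA_\nu$ is therefore a unique locally finite sum
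\begin{align*}
\sum_BB(y_T)\,g_B(y_{E\setminus T}),
\end{align*}
where $B$ runs over the tensor products of these B-splines and the $g_B$ are arbitrary splines in the remaining variables. Since $T$ is a basis, $\Z^d$ permutes the functions $B$ freely and with finitely many orbits. Let $\cA_\nu^\circ$ consist of the sums that involve only a fixed set of orbit representatives. Then $\cA_\nu=\prod_n\tau_n\cA^\circ_\nu$. Moreover, all functions in $\pi(\cA_\nu^\circ)$ are supported in one compact set.

It follows that all terms of $\cK(\cA)_k$ are coinduced. By Lemma~\ref{lem:H}(i), the image of $\iota'$ in $\HH(\cK(\cA)_k)$ is represented by an equivariant map $\theta$ from $\Pi$ to the part of $\cA$ of total degree $k$. By (a), $\pi\theta(P)=P$ for all $P\in\Pi$. Let $\theta^\circ(P)$ be the component of $\theta(P)$ in $\bigoplus_{|\nu|=k}\cA_\nu^\circ$, and put $U:=\pi\theta^\circ$. The linear map $U$ sends $\Pi$ to compactly supported elements of $S^r_k(\Delta)$, and equivariance gives
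\begin{align}\label{eq:local}
P=\sum_{n\in\Z^d}\tau_nU(\tau_{-n}P),\qquad\forall P\in\Pi.
\end{align}

Finally, let $(P_\beta)$ be the Lagrange basis of $\Pi$ for the nodes $\beta\in\N^d$, $|\beta|\leq\ell$, so that $\tau_{-n}P=\sum_\beta P(n+\beta)P_\beta$. Define
\begin{align*}
\varphi:=\sum_\beta\tau_{-\beta}U(P_\beta)\in S^r_k(\Delta).
\end{align*}
Then~\eqref{eq:local} becomes~\eqref{eq:quasi} with $L=\ell+1$. The error bound follows from Lemma~\ref{lem:weighted}.
\end{proof}

\section{Lower Error Bounds}\label{sec:lower}
We now show that neither the order nor the threshold in Theorem~\ref{thm:main} can be improved. In this section, derivatives of functions involving $s\in S_h$ are taken cell by cell, unless we say otherwise. Both proofs rest on the next lemma.

\begin{lem}\label{lem:test}
Let $L\leq k$. Suppose that $f$ and $\chi_\gamma$, $|\gamma|\leq L$, are functions in $C_{\rm c}^\infty(\R^d)$ with
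\begin{align*}
\sum_{|\gamma|\leq L}\int_{\R^d}\chi_\gamma\,\partial^\gamma(f-s)\,\d x=1,\qquad\forall h\in(0,1),\ \forall s\in S_h.
\end{align*}
Then $S^r_k(\Delta)$ has order at most $L$.
\end{lem}

\begin{thm}\label{thm:exact}
Let $\Delta$ be a hyperplane mesh with defect $\delta\geq1$. Put $\delta':=\delta$ if $\Delta$ is simple, and $\delta':=1$ otherwise. If $k\geq\delta'(r+1)$, then $S^r_k(\Delta)$ has order at most $k+1-\delta'(r+1)$.

Hence, for any hyperplane mesh and $k\geq(2d-1)(r+1)$, the order is exactly $k+1-\delta(r+1)$ if $\Delta$ is simple or $\delta\leq1$, and it is $k+1$ if and only if $\delta=0$.
\end{thm}

\begin{proof}
The second assertion follows from the first and Theorem~\ref{thm:main}. For the first, put $L:=k+1-\delta'\mu$. By~\eqref{eq:defect}, there are a vector $z\neq0$ and a subspace $V$ of dimension $\delta'$ such that every mesh hyperplane is parallel to $z$ or to $V$. For each $F\subset E$ with $|F|<\delta'$, choose $v_F\in V\setminus\{0\}$ orthogonal to the normals in $F$, and put
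\begin{align*}
\Theta(\partial):=\prod_FD_{v_F}^{k+1}.
\end{align*}

Let $s\in S_h$ and $g:=D_z^Ls$. Almost every slice $x_0+V$ has the following property: the mesh hyperplanes through any of its points have normals whose restrictions to $V$ are linearly independent. If $\delta'=1$, this says that the line misses the hyperplanes parallel to it and all intersections of codimension two. If $\Delta$ is simple, it holds because hyperplanes with independent normals but dependent restrictions meet in a set whose image in $\R^d/V$ is a proper affine subspace.

Such a slice meets only hyperplanes parallel to $z$. Across them, the jumps of $g$ are still divisible by the $\mu$th power of the defining affine function. Near a point of the slice, let $u_1=0,\dots,u_j=0$ be the hyperplanes through that point, where $j\leq\delta'$. By inclusion and exclusion, the restriction of $g$ to the slice is locally
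\begin{align*}
\sum_{F\subset\{1,\dots,j\}}g_F\prod_{i\in F}\mathbf 1_{\{u_i>0\}},
\end{align*}
where $g_F$ is a polynomial divisible by $\prod_{i\in F}u_i^\mu$. Its degree is at most $k-L=\delta'\mu-1$, so $g_F=0$ when $|F|=\delta'$. Each remaining term is annihilated, as a distribution, by one of the factors of $\Theta(\partial)$. Thus $\Theta(\partial)g=0$ in the sense of distributions on almost every slice.

Fix a real nonzero $\chi\in C_{\rm c}^\infty(\R^d)$ and put $\psi:=\Theta(-\partial)\chi$. By Fubini's theorem, $\int\psi\,D_z^Ls=0$ for all $h$ and all $s\in S_h$. The function $D_z^L\psi$ is nonzero, so a suitable multiple $f$ of it satisfies $\int\psi\,D_z^Lf=1$. Lemma~\ref{lem:test} completes the proof.
\end{proof}

The last theorem applies, for example, to the normals $(1,j,\dots,j^{d-1})$, $1\leq j\leq2d-1$, with generic offsets.

\begin{thm}\label{thm:threshold}
Let $d\geq2$, and let $\Delta$ be a simple hyperplane mesh with exactly $2d-1$ directions, any $d$ of which form a basis. Then $\delta=0$, but for $k=(2d-1)(r+1)-1$ the space $S^r_k(\Delta)$ has order at most $k$.
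\end{thm}

\begin{proof}
A vector $z\neq0$ is orthogonal to at most $d-1$ normals. The others span, so $\delta=0$. The obstruction is supplied by the following lemma, proved in Section~\ref{sec:proofs}.

\begin{lem}\label{lem:residue}
For these directions, there is a nonzero linear functional $\lambda$ on the homogeneous polynomials of degree $(2d-1)\mu$ that annihilates every monomial $\prod_{e\in E}t_e^{\gamma_e}$ of this degree in which no exponent belongs to $\{1,\dots,\mu\}$.
\end{lem}

Write $\lambda(P)=q(\partial)P$, with $q$ homogeneous of degree $k+1$. In the coordinates $(t_e)_{e\in T}$ of any basis $T$,
\begin{align*}
q(\partial)=\sum_{|\gamma|=k+1}\frac{\lambda(t_T^\gamma)}{\gamma!}\,\partial_{t_T}^\gamma.
\end{align*}
By Lemma~\ref{lem:residue}, each nonzero term has $1\leq\gamma_e\leq\mu$ for some $e\in T$.

We claim that
\begin{align}\label{eq:null}
\int_{\R^d}q(\partial)(\chi s)\,\d x=0,\qquad\forall\chi\in C_{\rm c}^\infty(\R^d),\ \forall s\in S_h.
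\end{align}
Since the mesh is simple, a partition of unity lets us assume that the support of $\chi$ meets only hyperplanes whose directions lie in one basis $T$. Consider a term of $q(\partial)$ with $1\leq\gamma_e\leq\mu$, and write $\partial_{t_T}^\gamma(\chi s)=\partial u/\partial t_e$. The function $u$ involves at most $r$ derivatives in $t_e$, so it is continuous across the hyperplanes of direction $e$. These are the only hyperplanes that a coordinate line for $t_e$ crosses within the support of $\chi$. Integration along such lines gives $\int\partial u/\partial t_e=0$, which proves~\eqref{eq:null}.

Now choose $\chi$ with $\int\chi=-1$. Choose $f\in C_{\rm c}^\infty(\R^d)$ that agrees, near the support of $\chi$, with a homogeneous polynomial $P$ of degree $k+1$ such that $\lambda(P)=1$. By~\eqref{eq:null} and the smoothness of $f$, we have $\int q(\partial)(\chi(f-s))=0$. Since $q(\partial)s=0$ on each cell, Leibniz' rule turns this identity into
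\begin{align*}
-1+\sum_{|\gamma|\leq k}\int_{\R^d}\chi_\gamma\,\partial^\gamma(f-s)\,\d x=0,
\end{align*}
where the $\chi_\gamma$ are fixed combinations of derivatives of $\chi$. We conclude by Lemma~\ref{lem:test} with $L=k$.
\end{proof}

\section{Proofs of Auxiliary Results}\label{sec:proofs}
\subsection{Proof of Lemma~\ref{lem:weighted}}
Choose a bounded, compactly supported $\psi$ with $\int P\psi=P(0)$ for all $P\in\Pi_{L-1}$, and put
\begin{align*}
Q_hf:=\sum_{n\in\Z^d}\left(\int_{\R^d}f(hn+hy)\,\psi(y)\,\d y\right)\varphi\left(\frac\cdot h-n\right).
\end{align*}
By~\eqref{eq:quasi}, $Q_h$ reproduces $\Pi_{L-1}$. Let $K$ be a cube of the grid $h\Z^d$, and let $K^*$ be the concentric ball of radius $C_0h$, with $C_0$ large in terms of the supports of $\varphi$ and $\psi$. Then $\|Q_hg\|_{L_p(K)}\leq C\|g\|_{L_p(K^*)}$ for all $g$. The Bramble-Hilbert lemma yields
\begin{align*}
\|f-Q_hf\|_{L_p(K)}\leq C\inf_{P\in\Pi_{L-1}}\|f-P\|_{L_p(K^*)}\leq Ch^L\|f^{(L)}\|_{L_p(K^*)}.
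\end{align*}
For $h<1$, the weight varies by a bounded factor on each $K^*$, and these balls have bounded overlap. Multiplying by the weight and taking the $\ell_p$ norm over $K$ gives~\eqref{eq:bound}.

\subsection{Proof of Lemma~\ref{lem:H}}
(i) Since $\Pi$ is finite-dimensional, $\Hom(\Pi,M_i)$ is coinduced. It is thus a space of all vector-valued sequences on $\Z^d$, with the action by shifts. In one variable, the difference operator on such sequences is onto and its kernel consists of the constants. By induction on $d$, the complex with differential $\sum_b(\tau_b-1)\epsilon_b\wedge$ is exact in exterior degrees $j>0$. Its kernel for $j=0$ consists of the equivariant maps. The inclusion of the complex of equivariant maps $\Pi\to M_i$ in the total complex is therefore a quasi-isomorphism.

(ii) On $\Hom(\Pi,\cdot)$, the operators $\xi_b$ act by commutators. They are nilpotent, and $\tau_b-1=\xi_bu_b$, where $u_b$ is an invertible power series in $\xi_b$. Multiplying the component $\epsilon_{b_1}\wedge\dots\wedge\epsilon_{b_j}$ by $u_{b_1}\cdots u_{b_j}$ shows that we may compute $\HH$ with $\xi_b$ in place of $\tau_b-1$. This identification is natural in the complex.

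Assign the level $a+j$ to an element of $\Hom(\Pi,M_i)\otimes\Lambda^j\C^d$ that raises levels by $a$. The new differentials preserve this grading, and the class of the identity has level zero. So it suffices to show that the level-zero part of $\HH(M)$ vanishes.

Put $H:=H_d(M)$. Since $H_j(M)=0$ for $j<d$ and $\Lambda^j\C^d=0$ for $j>d$, the spectral sequence of the double complex gives
\begin{align*}
\HH(M)\cong\Big(\Hom(\Pi,H)\Big/\sum_b\xi_b\Hom(\Pi,H)\Big)\otimes\Lambda^d\C^d.
\end{align*}
The level-zero part comes from maps that lower levels by $d$. Under the trace pairing, its dual is the space of linear maps $H\to\Pi$ that commute with all $\xi_b$ and raise levels by $d$. The levels of $H$ are nonnegative. The image of such a map is therefore a space of polynomials that is closed under differentiation and contains no nonzero constant. Hence the map is zero.

\subsection{Proof of Lemma~\ref{lem:koszul}}
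The module $R/J_D$ is the sum of the $R_\nu$ with $\nu_e\leq r$ for all $e\in D$. Filter it by $\sigma:=\sum_{e\in D}\nu_e$, which is at most $|D|r$. Each quotient is a direct sum of copies of the polynomial ring
\begin{align*}
R':=R/(y_e,w_e:e\in D),
\end{align*}
generated in degree $\sigma$. Since $D$ spans, $\pi$ maps the span of the $y_e$ and $w_e$, $e\in D$, onto $\Pi_1$. Consequently, $W$ maps onto the linear forms of $R'$. Let $W'$ be the kernel of this map. Then $\cK(R')$ is the tensor product of $\Lambda W'$, with zero differential, and the Koszul resolution of $\C$ over $R'$. Thus $H_i(\cK(R'))\cong\Lambda^iW'$ is concentrated in degree $i$. The $i$th homology of $\cK(R/J_D)$ therefore lies in degrees at most $|D|r+i$.

\subsection{Proof of Lemma~\ref{lem:test}}
Let $K$ be a cell of the dilated mesh, and let $P$ be the Taylor polynomial of degree $k$ of $f$ at a point of $K$. There are only finitely many cell shapes, so Markov's inequality applies to $P-s$ with a uniform constant. For $|\gamma|\leq L$, it gives
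\begin{align*}
\|\partial^\gamma(f-s)\|_{L_1(K)}\leq Ch^{-L}\left(\|f-s\|_{L_1(K)}+h^{k+1}|K|\right).
\end{align*}
Sum over the cells that meet the supports of the $\chi_\gamma$. They lie in a fixed ball, on which the $L_1$ norm is dominated by the weighted norm. We obtain
\begin{align*}
1\leq Ch^{-L}\wn{f-s}+Ch^{k+1-L},\qquad\forall s\in S_h.
\end{align*}
The last term tends to zero because $L\leq k$.

\subsection{Proof of Lemma~\ref{lem:residue}}
We work on the complex projective space of dimension $d-1$, with rational $(d-1)$-forms $\Omega$ whose poles lie on the hyperplanes $\{t_e=0\}$. Let $S\subset E$ be an ordered set of $d-1$ directions. Its hyperplanes meet transversally at a point that lies on no other hyperplane. Let $\Res_S\Omega$ be the normalized integral of $\Omega$ over a small torus around that point. It is alternating in $S$ and has three standard properties.
\begin{itemize}
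\item[(R1)] $\Res_S\Omega=0$ if $\Omega$ has no pole along $\{t_e=0\}$ for some $e\in S$.
\item[(R2)] $\Res_S\Omega=0$ if $\Omega$ is the differential of a rational form with poles on the same hyperplanes.
\item[(R3)] $\sum_{e\notin S'}\Res_{(e,S')}\Omega=0$ whenever $|S'|=d-2$.
\end{itemize}
The last one is the residue theorem on the projective line $\{t_e=0:e\in S'\}$, applied to the iterated residue of $\Omega$ along $S'$.

Let $(\epsilon_e)$ be the standard basis of $\C^E$. For $v\in\C^E$, put $\eta_v:=\sum_ev_e\,\d t_e/t_e$. Let $\omega(v_1,\dots,v_j)$ be the contraction of $\eta_{v_1}\wedge\dots\wedge\eta_{v_j}$ with the Euler vector field. It is a combination of products of the forms $\d\log(t_e/t_{e'})$. It is therefore a closed $(j-1)$-form on projective space with at most simple poles. For a set $T$ of $d$ directions, the form $\omega_T:=\omega((\epsilon_e)_{e\in T})$ is regular and nonvanishing off the hyperplanes of $T$.

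Given a homogeneous polynomial $P$ of degree $(2d-1)\mu$, put $g:=P/\prod_{e\in E}t_e^\mu$, which is a rational function on projective space. Order $E$ and define
\begin{align*}
\lambda(P):=\sum_{|S|=d-1}\sgn(S,E\setminus S)\,\Res_S\left(g\,\omega_{E\setminus S}\right).
\end{align*}

To see that $\lambda\neq0$, take disjoint sets $S_0$, $S_1$ of size $d-1$ and the polynomial $P$ for which $g=\prod_{e\in S_1}t_e/\prod_{e\in S_0}t_e$. If $S\neq S_0$, then $g\,\omega_{E\setminus S}$ has no pole along the hyperplanes of $S\setminus S_0$, and that term vanishes by (R1). For $S=S_0$, the form has a simple pole along each hyperplane of $S_0$, with a coefficient that is nonzero at their intersection. Hence $\lambda(P)\neq0$.

Now let $P=\prod_et_e^{\gamma_e}$, with each $\gamma_e$ equal to $0$ or larger than $\mu$. Put $\beta:=\sum_e(\gamma_e-\mu)\epsilon_e$. Then $\beta\neq0$, $\sum_e\beta_e=0$ and $\d g=g\,\eta_\beta$. Define a bilinear form $b$ on $\Lambda^{d-1}\C^E\times\Lambda^d\C^E$ by
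\begin{align*}
b(\epsilon_S,v_1\wedge\dots\wedge v_d):=\Res_S\left(g\,\omega(v_1,\dots,v_d)\right).
\end{align*}
We claim that $b$ vanishes if either argument is divisible by $\beta$. For the second argument, $\sum_e\beta_e=0$ implies
\begin{align*}
g\,\omega(\beta,v_2,\dots,v_d)=-\d\left(g\,\omega(v_2,\dots,v_d)\right),
\end{align*}
and (R2) applies. For the first argument, put $\Omega:=g\,\omega(v_1,\dots,v_d)$. If $\beta_e\neq-\mu$, then $\beta_e\geq1$, so $\Omega$ has no pole along $\{t_e=0\}$. By (R1) and (R3),
\begin{align*}
b(\beta\wedge\epsilon_{S'},v_1\wedge\dots\wedge v_d)=\sum_{e\notin S'}\beta_e\Res_{(e,S')}\Omega=-\mu\sum_{e\notin S'}\Res_{(e,S')}\Omega=0.
\end{align*}

Finally, for vectors $v_e\in\C^E$, $e\in E$, consider
\begin{align*}
\sum_{|S|=d-1}\sgn(S,E\setminus S)\,b\Big(\bigwedge_{e\in S}v_e,\bigwedge_{e\notin S}v_e\Big).
\end{align*}
This expression is multilinear and alternating, so it equals $\lambda(P)\det(v_e)_{e\in E}$. Evaluate it on a basis of $\C^E$ that contains $\beta$. Every term vanishes by the claim, and therefore $\lambda(P)=0$.

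\begin{thebibliography}{99}
\bibitem{SF} G. Strang and G. Fix, A Fourier analysis of the finite element variational method, in \emph{Constructive Aspects of Functional Analysis}, C.I.M.E., 1971.
\bibitem{JL} R.-Q. Jia and J. Lei, Approximation by multiinteger translates of functions having global support, \emph{J. Approx. Theory} 72 (1993).
\bibitem{NU} H. Q. Nguyen and M. Unser, Approximation of non-decaying signals from shift-invariant subspaces, arXiv preprint, 2017.
\bibitem{KS} Yu. Kolomoitsev and M. Skopina, Quasi-projection operators in weighted $L_p$ spaces, arXiv:1805.10536.
\bibitem{dB} C. de Boor, Multivariate piecewise polynomials, \emph{Acta Numerica} (1993), 65--109.
\bibitem{dBD} C. de Boor and R. DeVore, Approximation by smooth multivariate splines, \emph{Trans. Amer. Math. Soc.} 276 (1983).
\bibitem{dBH1} C. de Boor and K. H\"ollig, Approximation order from bivariate $C^1$-cubics: a counterexample, \emph{Proc. Amer. Math. Soc.} 87 (1983).
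\bibitem{dBH2} C. de Boor and K. H\"ollig, Approximation power of smooth bivariate pp functions, \emph{Math. Z.} 197 (1988).
\bibitem{dBJ} C. de Boor and R.-Q. Jia, A sharp upper bound on the approximation order of smooth bivariate pp functions, \emph{J. Approx. Theory} 72 (1993).
\bibitem{Jia} R.-Q. Jia, Approximation order from certain spaces of smooth bivariate splines on a three-direction mesh, \emph{Trans. Amer. Math. Soc.} 295 (1986).
\bibitem{BHR} C. de Boor, K. H\"ollig and S. Riemenschneider, \emph{Box Splines}, Springer, 1993.
\bibitem{BDR} C. de Boor, R. DeVore and A. Ron, The structure of finitely generated shift-invariant spaces in $L_2(\R^d)$, \emph{J. Funct. Anal.} 119 (1994), 37--78.
\bibitem{HR} O. Holtz and A. Ron, Approximation orders of shift-invariant subspaces of $W^s_2(\R^d)$, \emph{J. Approx. Theory} 132 (2005).
\bibitem{HLW} J. Hu, T. Lin and Q. Wu, A construction of $C^r$ conforming finite element spaces in any dimension, arXiv:2103.14924.
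\bibitem{HLWY} J. Hu, T. Lin, Q. Wu and B. Yuan, The sharpness condition for constructing a finite element from a superspline, arXiv:2407.03680.
\bibitem{LSW} T. Lin, H. Speleers and Q. Wu, A construction of $C^r$ conforming finite elements on the Alfeld split in any dimension, arXiv:2604.03077.
\bibitem{Gor} W. J. Gordon, Blending-function methods of bivariate and multivariate interpolation and approximation, \emph{SIAM J. Numer. Anal.} 8 (1971).
\bibitem{ER} J. A. Eagon and V. Reiner, Resolutions of Stanley-Reisner rings and Alexander duality, \emph{J. Pure Appl. Algebra} 130 (1998).
\bibitem{HT} J. Herzog and Y. Takayama, Resolutions by mapping cones, \emph{Homology Homotopy Appl.} 4 (2002).
\bibitem{Bil} L. J. Billera, Homology of smooth splines: generic triangulations and a conjecture of Strang, \emph{Trans. Amer. Math. Soc.} 310 (1988).
\bibitem{SS} H. Schenck and M. Stillman, Local cohomology of bivariate splines, \emph{J. Pure Appl. Algebra} 117--118 (1997).
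\bibitem{Wei} C. A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.
\end{thebibliography}

\end{document}
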